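\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\expl}{Expl}
\newcommand{\ex}{\mathbf}
\newcommand{\T}{\mathfrak T}
\newcommand{\W}{\mathcal W}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\lat}{\mathfrak t^2_{\mathbb Z}}
\newcommand{\tc}[1]{\check\rvert_{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\noindent\textbf{\Large Tropical symmetries of the topological vertex without commutators}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\em Abstract.} Do and Parker realised the topological vertex as a partition function of relative Gromov--Witten invariants and showed that it is annihilated by a family of operators indexed by a rank two lattice. Their proof handles the vectors in certain open cones geometrically. It reaches the others through the commutation relations of a quantum torus Lie algebra, which depend on the three-dimensional tropical correspondence formula. We prove the theorem for every vector and every framing using neither the commutation relations nor the correspondence formula. The symmetry comes from a linear equivalence involving two sections of a ruled surface, evaluated with the tropical gluing formula. The only invariants whose values we need are those of covers of cylinders.

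\vspace{12pt}\hrule
\setcounter{tocdepth}{1}
\tableofcontents
\vspace{12pt}\hrule

\section{Introduction}

The topological vertex of Aganagic, Klemm, Mari\~no and Vafa is the building block for Gromov--Witten invariants of toric Calabi--Yau threefolds~\cite{AKMV}. Its mathematical foundation is due to Li, Liu, Liu and Zhou~\cite{LLLZ}. Do and Parker recast it as the partition function $\T$ of a log Calabi--Yau compactification of $\mathbb C^3$~\cite{DP}. To each of its three legs $\ell$ and each nonzero vector $v$ in a rank two lattice $\lat$, they attached an operator $\W_{v,\ell^-}$ whose matrix entries count curves with one additional end in the direction $-v$.

Our purpose is to give a simpler proof of their main result~\cite[Theorem~15.1]{DP}, which appears below as Theorem~\ref{main}. Both $\T$ and the operators keep their geometric definitions.

\begin{thm*}
For every choice of framings and every nonzero $v\in\lat$,
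\[
\left(\W_{v,1^-}+\W_{v,2^-}+\W_{v,3^-}\right)\T=0\ .
\]
\end{thm*}

The proof in~\cite{DP} has two stages. First, moving a tropical constraint gives the identity when $v$ satisfies three strict inequalities. Second, the identity is propagated to all $v$ by the commutation relations of~\cite[Theorem~12.3]{DP}. Most of the work lies behind the second stage. It requires a formula for compositions of operators, the all-genus evaluation of a trivalent tropical vertex from~\cite{3d}, a case analysis occupying seven diagrams, and an argument with the Jacobi identity.

We show that the second stage can be removed altogether. The additional end is evaluated in a ruled surface, whose two boundary sections have classes $h^+$ and $h^-$. Near the one fibre that matters, these satisfy the linear equivalence
\[
h^--h^+=\sum_\ell\alpha^+_\ell\ ,
\]
where $\alpha_\ell^+$ is the constraint used to define $\T$ and the sum is over the legs, if any, with framing in the direction $-v$. Inserting this relation into a Gromov--Witten invariant gives the theorem for all $v$ at once. A leg transverse to $v$ contributes through $h^+$ or $h^-$. A leg in the direction $v$ contributes through a straight line, and a leg in the direction $-v$ contributes through the right side. A companion formula for the diagonal of the surface both eliminates the unwanted tropical curves and glues the remaining ones.

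Several ideas are taken from~\cite{DP}: moving the constraint across the vertex, discarding curves because a fibre has zero self-intersection, and treating a crossing of the singular locus by passing to a nearby fibre. We use the definitions of that paper but none of its results. Deforming a diagonal by a gradient flow is a familiar device in Morse theory; see, for example, Harvey and Lawson~\cite{HL}.

Related symmetries appear as Ward identities in the work of Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa~\cite{ADKMV}, and in the algebraic work of Awata, Feigin and Shiraishi~\cite{AFS}, Nakatsu and Takasaki~\cite{NT}, and Sasa, Watanabe and Matsuo~\cite{SWM}. These concern explicit operators on Fock space. Passing between that setting and the theorem above requires the evaluation of the vertex~\cite{LLLZ,MOOP} and the identification of the operators in~\cite[Remark~13.1]{DP}, which again rests on the commutation relations. Guo and Zhang recently used this dictionary to apply the theorem to quantum curves~\cite{GZ}.

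The setup occupies Sections~\ref{sec:geometry}--\ref{sec:operators}.
\begin{itemize}
\item Section~\ref{sec:geometry} describes the evaluation spaces and proves the two cohomological formulas.
\item Section~\ref{sec:gw} states the gluing formula and draws some elementary consequences.
\item Section~\ref{sec:operators} defines $\T$ and $\W_{v,\ell^-}$, and writes the latter as a differential operator.
\end{itemize}
The proof itself occupies Sections~\ref{sec:analysis} and~\ref{sec:vertex}.
\begin{itemize}
\item Section~\ref{sec:analysis} computes the invariants with a constraint $h^\pm$.
\item Section~\ref{sec:vertex} subtracts the two answers.
\end{itemize}

Like~\cite{DP}, we work with Parker's exploded manifolds~\cite{iec,dre,vfc}. Beyond the foundations of that theory, the only result we cite in the proof is the general tropical gluing formula~\cite{gfgw}. We do not reprove the commutation relations, which are still needed if one wishes to read the theorem as invariance under a quantum torus Lie algebra.

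\section{The log Calabi--Yau manifold and its evaluation spaces}\label{sec:geometry}

\subsection{The wall and its local models}

Let $f=z_1z_2z_3$ on $\mathbb C^3$. Let $\mathfrak t^2$ be the Lie algebra of the two-torus preserving $f$, with oriented lattice $\lat$. For nonzero $u\in\lat$, let $\abs u$ be the positive integer such that $u/\abs u$ is primitive. Fix a smooth projective toric compactification $\bar X$ of $\mathbb C^3$ on which $f$ extends to a map to $\CP$ that vanishes only on the closures of the coordinate planes. Set
\[
D:=f^{-1}(1)\cup(\bar X\setminus\mathbb C^3)\qquad\text{and}\qquad \ex X:=\expl(\bar X,D)\ .
\]
The tropical part of $\ex X$ contains a copy of $\mathfrak t^2$, called the {\bf wall}, subdivided by the fan of the general fibre of $f$. Everything with $f\neq1,\infty$ lies over the wall.

The three coordinate axes are the {\bf legs}. The leg $\ell$ ends on the boundary component given by a primitive vector $w_\ell\in\lat$, its {\bf framing}. Its stabiliser is generated by a primitive vector $n_\ell$ with $w_\ell\wedge n_\ell=1$. Since $n_1+n_2+n_3=0$, at most two legs share a framing. The {\bf singular locus} $\Sigma$ is the union of the rays spanned by the framings.

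Write $\ex T$ for the exploded analogue of $\mathbb C^*$. Each point $P$ of the wall has a local model $\ex X\tc P$, its tropical completion~\cite[Section~7]{vfc}. The following descriptions are read off from the fan.
\begin{itemize}
\item If $P=0$, the model is $\ex X$.
\item If $P$ is a positive multiple of $w_\ell$, the model is a $\ex T$-bundle over the explosion of the corresponding boundary component $Y$. When no other leg has this framing, $Y$ compactifies $\mathbb C^2$ with $f=xy$, and the model is $\expl Y\times\ex T$. This has $\expl(Y\times\CP)$ as a refinement.
\item If $P\notin\Sigma$, the model is a refinement of the {\bf toric model} $\ex T^2\times\expl(\CP,\{1,\infty\})$.
\end{itemize}
Away from $f=0$, every one of these models is a refinement of the toric model.

\subsection{The evaluation spaces}

An end in the direction $u\in\lat\setminus\{0\}$ is evaluated in an exploded surface $\ex X_u$. After blowing up strata of $D$, we may suppose that $u$ spans a ray of the fan. Then $\ex X_u$ is the explosion of the corresponding boundary component, which is ruled by $f$. The fibre $F:=f^{-1}(0)$ is a chain of spheres $C_0,\dots,C_m$, with one node for each leg whose framing is $u/\abs u$. We say that something holds {\bf near $F$} if it holds over a sufficiently small disc $U$ about $f=0$.

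Near $F$, the boundary of the surface consists of two disjoint sections $B^\pm$. The tropical part is the space $\mathfrak t^2/\mathbb Ru$ of lines parallel to $u$, and $B^\pm$ corresponds to the lines on which $\pm u\wedge P>0$. Number the chain so that $C_0$ meets $B^-$ and $C_m$ meets $B^+$. If the node $C_{j-1}\cap C_j$ belongs to the leg $\ell$, put
\[
E^-_\ell:=C_0+\dots+C_{j-1}\qquad\text{and}\qquad E^+_\ell:=C_j+\dots+C_m\ .
\]
Thus $E_\ell^+$ is on the side towards which $n_\ell$ points. Let $\alpha^\pm_\ell$ and $h^\pm$ be the Poincar\'e duals of $E^\pm_\ell$ and $B^\pm$ in the surface, pulled back to $\ex X_u$.

An edge along a line that misses the origin is evaluated in the tropical completion of $\ex X_u$ at that line. Near $F$, this is $\ex T\times U$, which we regard as an instance of $m=0$ by refining $\ex T$ to $\expl(\CP,\{0,\infty\})$. The completion of $\alpha^+_\ell$ at such a line is the fibre class if $w_\ell\wedge P>0$ on the line, and zero otherwise. In both cases, it is exact near $F$.

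We use the refined cohomology of~\cite[Section~9]{dre}, in which a complete submanifold has a Poincar\'e dual supported in any given neighbourhood.

\begin{lemma}\label{surface}
Let $\ex S$ be one of these evaluation spaces, and let $\delta$ be the Poincar\'e dual of the diagonal in $\ex S\times\ex S$. Sums below are over the legs belonging to the nodes of $F$, and are zero if $m=0$.
\begin{enumerate}
\item[(a)] Near $F$, a class of degree two is determined by its integrals over $C_0,\dots,C_m$.
\item[(b)] Near $F$, we have $h^--h^+=\sum_\ell\alpha^+_\ell$.
\item[(c)] Near $F\times F$, we have $\delta=\sum_\ell\alpha^+_\ell\otimes\alpha^-_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighbourhood of $B^\pm$ over $U$ is the product of $U$ with an exploded disc, that is, a punctured disc followed by a half-line of cylinders. Closed refined two-forms there are exact: contract $U$, then integrate inwards from infinity, using constant multiples of the angular form between the finitely many cylinders on which the form is nonzero. So a class near $F$ has a representative that vanishes near $B^\pm$ and is therefore an ordinary form. The underlying surface over $U$ retracts onto $F$, which gives (a).

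For $c=\sum a_iC_i$ and $c'=\sum b_iC_i$, the relations $C_{j-1}\cdot C_j=1$ and $F\cdot C_i=0$ give
\begin{equation}\label{chain}
\int_c\alpha^\pm_\ell=\pm(a_{j-1}-a_j)\qquad\text{and}\qquad c\cdot c'=-\sum_{j=1}^m(a_{j-1}-a_j)(b_{j-1}-b_j)\ ,
\end{equation}
where $\ell$ belongs to the $j$th node in the first formula. Both sides of (b) therefore have integral $a_0-a_m$ over $c$.

For (c), choose a metric on the surface that is a product near $B^\pm$ over $U$. Let $\phi$ be the time one flow of $\chi(f)\,\nabla\operatorname{Re}f$, where $\chi\geq0$ is supported in $U$ and $\chi(0)>0$. Near $B^\pm$, the flow changes only the coordinate $f$, so it defines an isotopy of $\ex S$. Hence $\delta$ has a representative supported as close as we like to the graph of $\phi$. The flow increases $\operatorname{Re}f$ at every point of $F$ other than a node, so this graph meets $F\times F$ only at pairs of nodes. Near $F\times F$, the representative is thus an ordinary form supported away from the boundary. Its class there is determined by its integrals $c\cdot c'$ over the cycles $c\times c'$. By~\eqref{chain}, the right side of (c) has the same integrals.
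\end{proof}

\section{Relative Gromov--Witten invariants and the gluing formula}\label{sec:gw}

Write $\beta[u]$ for an end with outgoing derivative $u$, constrained by a closed refined form $\beta$ on its evaluation space. For a target $\ex B$, set
\[
\big\langle\beta_1[u_1],\dots,\beta_n[u_n]\big\rangle_{\ex B}:=\sum_g\hbar^{2g-2+n}\int_{[\mathcal M_{g,u_1,\dots,u_n}(\ex B)]}\prod_i ev_i^*\beta_i\ .
\]
Here the curves are connected and their ends are labelled. A superscript $\bullet$ allows disconnected curves. The exponent of $\hbar$ is additive under gluing ends. All arguments take place at fixed genus and energy, but we suppress the energy, since the ends determine the homology class of a curve in $\bar X$ or $Y\times\CP$.

We use the standard properties of these invariants~\cite{gwem,vfc}. They are unchanged by refinement and deformation of the target. They are also {\bf local}: an integral depends only on a neighbourhood of the holomorphic curves in the support of its integrand.

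The tropical gluing formula~\cite[Equation~(1)]{gfgw}, together with the decomposition of integrals in~\cite[Section~7]{vfc}, reads as follows. It applies to a complete target with a tamed complex structure whose tropical part admits an affine immersion into some $\mathbb R^N$, as all of ours do. Once the forms $\beta_i$, the genus and the energy are fixed, the invariant is a finite sum of contributions from the tropical parts $\gamma$ of holomorphic curves. If $\gamma$ has a vertex, its contribution is
\begin{equation}\label{glue}
\frac{k_\gamma}{\abs{\Aut\gamma}}\int_{\prod_V[\mathcal M_V]}\ \prod_e ev_e^*\delta_e\wedge\prod_i ev_i^*(\beta_i\tc\gamma)\ .
\end{equation}
Here $\mathcal M_V$ parametrises connected curves in $\ex B\tc V$, other than those with domain $\ex T$, with one end for each edge leaving the vertex $V$. For an internal edge $e$, the form $\delta_e$ is dual to the diagonal of its evaluation space. The form $\beta_i\tc\gamma$ is the completion of $\beta_i$ at the line of the $i$th end. Finally, $k_\gamma$ is the product of the multiplicities of the internal edges, and automorphisms are required to fix the ends.

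Since $k_\gamma=0$ if an edge is contracted, we only consider edges with nonzero derivative. Moreover, a contributing curve is {\bf rigid}: it cannot be moved while keeping each vertex in its stratum, each derivative fixed and each end on its line. Otherwise~\eqref{glue} would assign the same nonzero value to infinitely many curves.

\begin{lemma}\label{cylinder}
Let $\ex B$ be a refinement of $\ex S\times\ex T$, and let $u$ be a primitive vector along the second factor. The only nonzero connected invariants whose ends are all parallel to $u$ are
\[
\big\langle\beta[ku],\beta'[-ku]\big\rangle_{\ex B}=\frac1k\int_{\ex S}\beta\wedge\beta'\qquad\text{for }k>0\ .
\]
\end{lemma}

\begin{proof}
Compute in $\ex S\times\ex T$. A tropical curve with a vertex can be translated along $u$, so it is not rigid. The remaining curves have domain $\ex T$ and are the covers $z\mapsto(s,z^k)$. They are unobstructed, are parametrised by $s\in\ex S$, and have $k$ automorphisms.
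\end{proof}

Now consider a connected holomorphic curve in one of the models $\ex X\tc P$, with all ends in $\lat$. The function $f-1$ has no zeros or poles on it, so $f$ is constant. If this constant is nonzero, or if $P\notin\Sigma$, the curve maps to $\ex T^2$ and its ends sum to zero. Call a vertex {\bf balanced} if its outgoing derivatives sum to zero. We have shown that an unbalanced vertex $V$ can occur only on $\Sigma$, and that $f=0$ on all curves in $\mathcal M_V$.

Call a connected part of a tropical curve {\bf anchored} if it contains an unbalanced vertex or an end constrained by some $\alpha^\pm_\ell$.

\begin{lemma}\label{anchor}
Let $\gamma$ lie in the wall, and let $e$ be an end or an internal edge such that every component of $\gamma\setminus e$ is anchored. Then~\eqref{glue} depends on the factor belonging to $e$ only through its class near $F$ or near $F\times F$, respectively.
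\end{lemma}

\begin{proof}
Represent the other diagonals by forms with small support, and the other constraints $\alpha_\ell^\pm$ by forms supported close to $F$. For holomorphic curves in the support of all these forms, the values of $f$ at adjacent vertices are close. So $f$ is as small as we please throughout each anchored component. By cutting off a primitive, two forms that are cohomologous near $F$ differ by an exact form and a form that vanishes near $F$. Neither affects the integral. The same applies to $F\times F$.
\end{proof}

\section{The partition function \texorpdfstring{$\T$}{T} and the operators \texorpdfstring{$\W_{v,\ell^-}$}{W}}\label{sec:operators}

Introduce variables $p_{k,\ell}$ of degree $k$, for $k\geq1$ and $\ell=1,2,3$. These are the classes $\alpha^-_{k,\ell}$ of~\cite{DP}. Write $\partial_{k,\ell}:=\partial/\partial p_{k,\ell}$ and define the formal constraints
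\[
\xi_\ell:=\sum_kp_{k,\ell}\,\alpha^+_\ell[kw_\ell]\ ,\qquad \xi^*_\ell:=\sum_kk\,\partial_{k,\ell}\,\alpha^-_\ell[-kw_\ell]\ ,\qquad \xi:=\xi_1+\xi_2+\xi_3\ .
\]
An entry $e^\xi$ in a bracket stands for the sum over $n$ of $n$ entries $\xi$, divided by $n!$. The topological vertex is
\[
\T:=\exp\Phi\ ,\qquad\text{where}\qquad\Phi:=\big\langle e^\xi\big\rangle_{\ex X}\ .
\]
Curves without ends only multiply $\T$ by a scalar, and play no role below.

For a leg $\ell$, consider $Y\times\CP$, with $Y$ compactifying $\mathbb C^2$ as above, $n_\ell$ acting on $Y$, and $w_\ell$ acting on $\CP$. For $v\neq0$, choose a class $h$ of degree two on the evaluation space of $-v$ with $\int_Fh=1$. If $-v$ is a positive multiple of $\pm w_\ell$, also require that $h$ has integral zero over $E^\pm_\ell$. Define an operator in the variables of the leg $\ell$ by
\begin{equation}\label{Wdef}
W_{v,\ell}(p_{k_1,\ell}\cdots p_{k_r,\ell}):=\abs v\,k_1\cdots k_r\,\big\langle h[-v],\alpha^-_\ell[-k_1w_\ell],\dots,\alpha^-_\ell[-k_rw_\ell],e^{\xi_\ell}\big\rangle^\bullet_{Y\times\CP}\ .
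\end{equation}
Counting zeros and poles of the projection to $\CP$ shows that $W_{v,\ell}$ is homogeneous of degree $v\wedge n_\ell$, so it acts on power series. Finally, set
\begin{equation}\label{sign}
\W_{v,\ell^-}:=\begin{cases}W_{v,\ell}&\text{if }w_\ell\wedge v<0\text{ or }v=\abs vw_\ell\ ,\\-W_{v,\ell}&\text{if }w_\ell\wedge v>0\text{ or }v=-\abs vw_\ell\ .\end{cases}
\end{equation}

These are the definitions of~\cite[Sections~8, 12 and~15]{DP}, written out using $w_{\ell^-}=-w_\ell$ and $\alpha^+_{\ell^-}=\alpha^-_\ell$. The quotient stacks used there weight an end $u$ by $\abs u$. This weight cancels at the ends recorded by the variables $p_{k,\ell}$, and gives the prefactor in~\eqref{Wdef} at the others.

By Lemma~\ref{cylinder}, each component in~\eqref{Wdef} that does not carry $h$ is a cylinder. Since $\int_Y\alpha^+_\ell\wedge\alpha^-_\ell=1$, it passes one factor $p_{k,\ell}$ through unchanged. Therefore
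\begin{equation}\label{normal}
W_{v,\ell}=\abs v\ \no{\big\langle h[-v],e^{\xi_\ell+\xi^*_\ell}\big\rangle_{Y\times\CP}}\ ,
\end{equation}
where the colons place all derivatives on the right. If $v$ is parallel to $w_\ell$, Lemma~\ref{cylinder} evaluates this bracket too, and gives
\begin{equation}\label{parallel}
W_{kw_\ell,\ell}=p_{k,\ell}\qquad\text{and}\qquad W_{-kw_\ell,\ell}=k\,\partial_{k,\ell}\qquad\text{for }k>0\ .
\end{equation}

The next lemma goes beyond~\eqref{normal} only when two framings coincide.

\begin{lemma}\label{ray}
Let $P$ be a positive multiple of a framing vector $w$, and suppose that $w\wedge v\neq0$. Then
\[
\abs v\ \no{\Big\langle h[-v],\exp\sum_{\ell:\,w_\ell=w}(\xi_\ell+\xi^*_\ell)\Big\rangle_{\ex X\tc P}}=\sum_{\ell:\,w_\ell=w}W_{v,\ell}\ .
\]
\end{lemma}

\begin{proof}
For one leg, this is~\eqref{normal} and invariance under refinement. For two legs, we move the two nodes into different fibres. The model compactifies two toric charts $\mathbb C^2\times\mathbb C^*$, one for each leg, with coordinates $(x_i,y_i,s_i)$ related by
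\[
f=x_1y_1=x_2y_2\ ,\qquad x_2=y_1^{-1}\ ,\qquad s_2=s_1y_1^d
\]
for some integer $d$. Replace the first relation by $f=x_1y_1=x_2y_2+\epsilon$, with $\epsilon$ small. Over a fixed disc about $f=0$, compactify as before by the sections $x_1=\infty$ and $y_2=\infty$. Outside a smaller disc, the coordinates $(f,x_1,s_1)$ identify the new space with the old one, and we keep the old compactification. This gives a torus-equivariant deformation of $\ex X\tc P$.

The two outer components $y_1=0$ and $x_2=0$ of $F$ persist, as does the fibre class. So for $\epsilon\neq0$, the classes $\alpha^\pm_\ell$ are dual to the two components of the singular fibre containing the node of $\ell$. The ends of the curves being counted do not sum to zero, so each curve lies over $f=0$ or $f=\epsilon$. Near either fibre, the corresponding chart identifies the target with the model for that leg alone, and the constraints of the other leg vanish. The result follows from locality and~\eqref{normal}.
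\end{proof}

\section{Analysis of tropical curves with one free end}\label{sec:analysis}

Fix $v\neq0$, and refine so that $-v$ spans a ray of the fan. For a closed two-form $\beta$ on $\ex X_{-v}$, define
\[
Z(\beta):=\abs v\,\big\langle\beta[-v],e^\xi\big\rangle_{\ex X}\,\T\ .
\]
Call the end carrying $\beta$ the {\bf free end}. A curve counted here either has an end constrained by some $\alpha^+_\ell$, or has the single end $-v$. In both cases it lies near $f=0$, and its tropical part lies in the wall and is anchored. As in Lemma~\ref{anchor}, it follows that $Z(\beta)$ depends only on the class of $\beta$ near $F$.

Consider the lines
\[
L^\pm:=\{P\in\mathfrak t^2: P\wedge v=\pm1\}\ .
\]
Near $F$, the part of $\ex X_{-v}$ over the tropical point $L^\pm$ is a copy of $\mathbb C^*\times U$ lying over $B^\pm$. By Lemma~\ref{surface}(a), we can represent $h^\pm$ by a form that, near $F$, is a bump form of integral one on this $\mathbb C^*$ and zero over all other tropical points. With this choice, the free end of every tropical curve contributing to $Z(h^\pm)$ lies on $L^\pm$.

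A {\bf tail} is a path along $L^\pm$ that finishes with the free end and has derivative $-v$ throughout. Its interior vertices are bivalent and lie exactly where it crosses rays of the fan.

\begin{lemma}\label{shape}
A tropical curve $\gamma$ contributing to $Z(h^\pm)$ has one of the following forms.
\begin{enumerate}
\item[(i)] It is a tail that covers the whole of $L^\pm$.
\item[(ii)] It consists of a tail starting at a vertex $P\in L^\pm\cap\Sigma$, together with a tropical curve in $\Sigma$ whose vertices other than $P$ all lie at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be an internal edge or an end, other than the free end, that is not contained in $\Sigma$. If $e$ is internal, its evaluation space has no nodes, so $\delta_e$ is exact near $F\times F$ by Lemma~\ref{surface}(c). If $e$ is an end, its completed constraint is exact near $F$. In either case, Lemma~\ref{anchor} shows that some component $\gamma_e$ of $\gamma\setminus e$ is not anchored. Since $\gamma$ is anchored, an internal edge $e$ must therefore separate $\gamma$.

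All vertices of $\gamma_e$ are balanced and $e$ has nonzero derivative, so $\gamma_e$ contains an end. This can only be the free end, and hence $e$ leaves $\gamma_e$ with derivative $v$. The function $P\mapsto P\wedge v$ has slopes summing to zero at each vertex of $\gamma_e$, and is constant on $e$ and on the free end. By the maximum principle it is constant, so $\gamma_e\cup e$ lies in $L^\pm$.

No segment of $L^\pm$ lies in $\Sigma$, so the first paragraph shows that every internal edge of $\gamma_e$ separates. Thus $\gamma_e$ is a tree. A balanced vertex cannot be univalent, so $\gamma_e\cup e$ is a path through bivalent vertices that finishes with the free end.

These paths are nested. The longest one, or the free end alone if there is no such $e$, contains every edge outside $\Sigma$. It begins either with an end, or at a vertex $P$. In the second case $P\in\Sigma$, since otherwise $P$ would be a univalent, hence unbalanced, vertex outside $\Sigma$.

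It remains to use rigidity. An interior vertex of the path can slide along $L^\pm$ unless it lies on a ray of the fan. A vertex not on the path has all its edges in $\Sigma$, so it can slide along $\Sigma$ unless it lies at the origin.
\end{proof}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}
\foreach \s in {0,5,10}{
\begin{scope}[xshift=\s cm]
\fill[red!10] (0,0) rectangle (4,2);
\draw[line width=1mm] (1,2) -- (2,1) -- (4,1);
\draw[line width=1mm] (2,0) -- (2,1);
\end{scope}}
\draw[red,very thick] (0,1.5) -- (4,1.5);
\node at (4.5,1) {$+$};
\draw[red,very thick] (5,1.5) -- (6.5,1.5);
\fill[red] (6.5,1.5) circle (1mm);
\node at (9.5,1) {$=$};
\draw[red,very thick] (10,0.5) -- (12,0.5);
\fill[red] (12,0.5) circle (1mm);
\end{tikzpicture}
\caption{The possible tails for framings $(1,0)$, $(-1,1)$, $(0,-1)$ and $v=w_1$. The two on the left lie on $L^-$ and the one on the right lies on $L^+$. They give $p_{1,1}\T+W_{v,2}\T=W_{v,3}\T$.}
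\label{tails}
\end{figure}

Figure~\ref{tails} shows an example. We now add up the contributions.

\begin{prop}\label{count}
We have
\[
Z(h^+)=\sum_{\ell:\,w_\ell\wedge v>0}W_{v,\ell}\T\qquad\text{and}\qquad Z(h^-)=\sum_{\ell:\,w_\ell\wedge v<0}W_{v,\ell}\T+\sum_{\ell:\,v=\abs vw_\ell}W_{v,\ell}\T\ .
\]
\end{prop}

\begin{proof}
We first remove the interior vertices of a tail, beginning at the free end. Let $Q$ be the last such vertex, and let $\beta$ be the constraint on its outer edge. Integrating out $\mathcal M_Q$ in~\eqref{glue} and absorbing a factor $\abs v$ from $k_\gamma$ leaves a constraint $\beta'$ on its inner edge. We may compute the integral of $\beta'$ over a fibre using any fibre. Take $f=\epsilon$ with $\epsilon\neq0$ small, and let $\varphi$ be a dual form supported close to it. The model $\ex X\tc Q$ refines the toric model there, so locality and Lemma~\ref{cylinder} give
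\[
\int_F\beta'=\abs v\,\big\langle\beta[-v],\varphi[v]\big\rangle_{\ex X\tc Q}=\int\beta\wedge\varphi=\int_F\beta\ .
\]
Thus the constraint has integral one over $F$ at every stage.

A curve of type (i) requires $v=\abs vw_\ell$ for the leg $\ell$ whose constraint $\alpha_\ell^+$ is imposed on the second end. The completion of this constraint is zero on $L^+$ and is the fibre class on $L^-$. On $L^-$, the calculation above shows that~\eqref{glue} equals $1/\abs v$, because the curve has one fewer internal edge than it has vertices. Its contribution to $Z(h^-)$ is therefore $p_{\abs v,\ell}\T$, which equals $W_{v,\ell}\T$ by~\eqref{parallel}.

Next, consider the curves of type (ii) for which $P$ lies on the ray of a given framing vector $w$. This ray meets $L^\pm$ exactly when $\pm w\wedge v>0$. The vertex $P$ is unbalanced, because the tail is its only edge not parallel to $w$. By Lemmas~\ref{surface}(a) and~\ref{anchor}, we may replace the constraint left by the tail with $h$. A vertex at the origin either has an end constrained by some $\alpha^+_\ell$, or has all its edges pointing towards $P$ and is unbalanced. So every remaining vertex is anchored by itself. By Lemmas~\ref{surface}(c) and~\ref{anchor}, we may replace each remaining $\delta_e$ in turn with
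\[
\sum_{\ell:\,w_\ell=w}\alpha^+_\ell\otimes\alpha^-_\ell\ ,
\]
placing $\alpha^+_\ell$ at the origin and $\alpha^-_\ell$ at $P$. The integral~\eqref{glue} now factors over the vertices.

Suppose that $r$ edges join $P$ to the origin. Labelling them and dividing by $r!$ accounts for $\Aut\gamma$. Let the $i$th edge have multiplicity $k_i$ and carry the term $\ell_i$ of the sum above. The vertices at the origin correspond to the blocks of a set partition of $\{1,\dots,r\}$. After summing over its ends and including its share of $k_\gamma$, the vertex of a block $I$ contributes $\big(\prod_{i\in I}k_i\partial_{k_i,\ell_i}\big)\Phi$. By the chain rule for $\T=\exp\Phi$, the sum over set partitions of the products of these terms is
\[
\T^{-1}\Big(\prod_{i=1}^rk_i\partial_{k_i,\ell_i}\Big)\T\ .
\]
Including the vertex $P$ and summing over $r$, $k_i$ and $\ell_i$, the total contribution to $Z(h^\pm)$ is
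\[
\abs v\ \no{\Big\langle h[-v],\exp\sum_{\ell:\,w_\ell=w}(\xi_\ell+\xi^*_\ell)\Big\rangle_{\ex X\tc P}}\ \T\ .
\]
By Lemma~\ref{ray}, this is $\sum_{\ell:\,w_\ell=w}W_{v,\ell}\T$. Summing over the rays that meet $L^\pm$ completes the proof.
\end{proof}

\section{The symmetry of the topological vertex}\label{sec:vertex}

\begin{thm}\label{main}
For every choice of framings and every nonzero $v\in\lat$,
\[
\left(\W_{v,1^-}+\W_{v,2^-}+\W_{v,3^-}\right)\T=0\ .
\]
\end{thm}

\begin{proof}
The nodes of $F\subset\ex X_{-v}$ belong to the legs with $v=-\abs vw_\ell$. For such a leg, the definition of $\Phi$ and~\eqref{parallel} give
\[
Z(\alpha^+_\ell)=\abs v\,(\partial_{\abs v,\ell}\Phi)\,\T=W_{v,\ell}\T\ .
\]
Since $Z(\beta)$ depends only on the class of $\beta$ near $F$, Lemma~\ref{surface}(b) implies that
\[
Z(h^-)-Z(h^+)-\sum_{\ell:\,v=-\abs vw_\ell}W_{v,\ell}\T=0\ .
\]
Substitute Proposition~\ref{count}. Each leg then occurs exactly once, with the sign prescribed by~\eqref{sign}.
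\end{proof}

\end{document}
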